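\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,braket,enumitem,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\bias}{bias}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Second-Order Bounds and Entangled Strategies for General Coset-Guessing Quantum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the coset guessing game, Alice hides two strings in an $n$-qubit state built on a random $k$-dimensional binary subspace. The state is divided between Bob and Charlie, who then learn the subspace and must each recover one string without communicating. The optimal winning probability is known when the qubits are simply split in half. We study the general game, in which the players choose the channel that divides the state. For $1\le k\le n/2$, we show that the optimal winning probability exceeds $2^{-k}$ by an amount between $\Omega(2^{-n/2})$ and $O(\sqrt{k}\,2^{-n/2})$. This gives its exact asymptotics at every subspace rate other than $1/2$. For $n=2m$ and $k=m$, it lowers the best known upper bound from $O(2^{-m/2})$ to $O(\sqrt{m}\,2^{-m})$. Our strategies beat the optimal unentangled ones for all $n$ and $k$, and for large $m$ they double the winning probability of the optimal qubit-splitting strategy. We also solve the two-qubit game exactly.
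\end{abstract}

\section{Introduction}

Quantum mechanics limits how information can be shared. An unknown state cannot be copied, and a measurement that reveals one property of a state can erase another. Quantum money \cite{Wiesner} and quantum key distribution \cite{BB84} turn these limits into security guarantees. Guessing games make the limits quantitative by asking how often separated players can all extract what they need from a single state.

One such game is played with \emph{coset states} \cite{CLLZ,VZ}. For a $k$-dimensional subspace $W\subseteq\F_2^n$ and $x,z\in\F_2^n$, let
\begin{equation}\label{eq:coset}
\ket{W_{x,z}}=2^{-k/2}\sum_{u\in W}(-1)^{z\cdot u}\ket{x+u}.
\end{equation}
Alice draws $W$, $x$, and $z$ uniformly and sends this state through a channel with one output for Bob and one for Charlie. She then announces $W$. The players win if Bob names the coset $x+W$ and Charlie names the coset $z+W^\perp$. We write $p_{n,k}$ for the supremum of their winning probability over all channels and measurements. Since $p_{n,k}=p_{n,n-k}$, we state our results for $1\le k\le n/2$.

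Coladangelo, Liu, Liu, and Zhandry \cite{CLLZ} conjectured that $p_{2m,m}$ decays rapidly and based unclonable cryptographic schemes on this conjecture. Culf and Vidick \cite{CV} proved exponential decay using the pairwise overlap method of \cite{TFKW}. Schleppy, Soljanin, and Swanson \cite{SSS} solved the game in which $n=2m$, $k=m$, and the channel hands $m$ qubits to each player. They asked for asymptotically optimal strategies in the general game.

Schleppy and Soljanin \cite{SS} then proved $p_{n,k}=O(2^{-k/2})$. They also found the optimal value $u_{n,k}$ of unentangled strategies in the extended nonlocal form of the game, which we recall in Section~\ref{sec:game}. In closed form, it is
\begin{equation}\label{eq:u}
u_{n,k}=2^{-k}\Bigl(1+\frac{(2^k-1)^2}{2^n-1}\Bigr).
\end{equation}
The number $u_{2m,m}=2/(2^m+1)$ is also the optimum found in \cite{SSS}. Beigi and Tomamichel \cite{BT} recently improved the prefactor of the upper bound, obtaining $p_{2m,m}\le 2^{-m}+2^{-m/2}$. These are the best bounds we know of, and they leave a quadratic gap. Games with one-bit answers have meanwhile seen much progress \cite{ARS,Rag,BBC}, including a decision version of the coset game \cite{BCG}.

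We prove that
\begin{equation}\label{eq:main}
u_{n,k}+\tfrac1{30}\,2^{-n/2}\le p_{n,k}\le 2^{-k}+200\sqrt{k}\,2^{-n/2}.
\end{equation}
Hence $p_{n,k}=(1+o(1))2^{-k}$ whenever $n-2k-\log_2k\to\infty$, and in particular at every fixed rate $k/n<1/2$. The bounds also locate the next term to within a factor $O(\sqrt k)$, and this is the term in which entanglement matters. Unentangled players gain $\Theta(2^{k-n})$ over $2^{-k}$, whereas entangled players gain $\Omega(2^{-n/2})$. An advantage from entanglement was previously found for a different monogamy game in \cite{JMRW}.

For the parameters of \cite{CLLZ,CV,SSS}, we obtain
\[
(4-o(1))\,2^{-m}\le p_{2m,m}\le 201\sqrt m\,2^{-m}.
\]
Thus the strategy of \cite{SSS} has the optimal exponent in the general game, but it falls short of the optimum by a factor of at least $2-o(1)$. For $m=1$, we show that $p_{2,1}=\frac12+\frac1{2\sqrt3}$, compared with $u_{2,1}=\frac23$. We do not know whether the factor $\sqrt k$ in \eqref{eq:main} can be removed.

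The upper bound starts from an entropy inequality: the information carried by a guessed coset is at least halved when we pass to a random subcoset of half the size. Changing a random subspace one dimension at a time is an idea from the analysis of linear hashing, notably by Jaber, Kumar, and Zuckerman \cite{JKZ}. We apply the inequality to both players and link the two applications through the distributions of Nussbaum and Szko\l a \cite{NS}. Our last step turns a bound on a product of operators into an eigenvalue bound, as is done for one-bit answers in \cite{ARS,Rag,BBC}.

Section~\ref{sec:game} fixes notation and defines the game. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:rep} develops two ways of dividing a coset state, and Section~\ref{sec:strat} builds our strategies on them. The appendix lists the standard results we use.

\section{The General Coset Guessing Game}\label{sec:game}

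\subsection{Preliminaries}
All Hilbert spaces are finite dimensional, and we often omit identity tensor factors.

\smallskip\noindent\underline{Notation}
\begin{itemize}[leftmargin=0.5cm]
\item $G(n,k)$ -- The $k$-dimensional subspaces of $\F_2^n$.
\item $\CS(W)$ -- The cosets of $W$. A coset of a $d$-dimensional subspace is a \emph{$d$-flat}. A flat determines its subspace, and $0$-flats are points.
\item $\E$ -- A uniform average.
\item $\ket{\hat b}=H^{\otimes n}\ket b$ -- The Hadamard basis.
\item $P_S=\sum_{a\in S}\proj a$ and $\hat P_S=\sum_{b\in S}\proj{\hat b}$ for $S\subseteq\F_2^n$.
\item $A_+$ and $\{A>t\}$ -- The positive part of a Hermitian operator $A$ and its spectral projector for $(t,\infty)$.
\item $D(\rho\|\sigma)=\Tr[\rho(\ln\rho-\ln\sigma)]$ -- The relative entropy of positive semidefinite operators, which need not have unit trace.
\end{itemize}

\smallskip\noindent\underline{Quantum Coset States}\\[0.5ex]
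Up to sign, the state \eqref{eq:coset} depends only on the cosets of $x$ and $z$. We therefore treat $x\in\CS(W)$ and $z\in\CS(W^\perp)$ as flats. The projector $P_x$ is a combination of the Pauli operators $Z^s$ with $s\in W^\perp$, and $\hat P_z$ is a combination of the $X^u$ with $u\in W$. These commute, and
\begin{equation}\label{eq:PP}
P_x\hat P_z=\hat P_zP_x=\proj{W_{x,z}}.
\end{equation}
Measuring $\ket{W_{x,z}}$ in the computational basis gives a uniform point of $x$. Measuring it in the Hadamard basis gives a uniform point of $z$.

\subsection{The Game Dynamics}
Fix $1\le k\le n-1$. A strategy consists of a channel $\Phi$ from $\cH_A=(\mathbb C^2)^{\otimes n}$ to $\cH_B\otimes\cH_C$ and, for each $W\in G(n,k)$, measurements $\{B_x\}_{x\in\CS(W)}$ on $\cH_B$ and $\{C_z\}_{z\in\CS(W^\perp)}$ on $\cH_C$.

\begin{center}
\fbox{\begin{minipage}{0.93\columnwidth}
\textbf{General Coset Guessing Game}
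\begin{enumerate}[leftmargin=0.55cm]
\item Alice draws $W\in G(n,k)$, $x\in\CS(W)$, and $z\in\CS(W^\perp)$ uniformly.
\item She feeds $\ket{W_{x,z}}$ into $\Phi$, and each player takes his output register.
\item She publishes $W$, and each player measures his register.
\end{enumerate}
\textbf{Win Condition:} Bob obtains $x$ and Charlie obtains $z$.
\end{minipage}}
\end{center}

The channel can supply ancillas, so by Naimark's theorem we may take all measurements to be projective. Define
\begin{equation}\label{eq:Pi}
\Pi_W=\sum_{x,z}P_x\hat P_z\otimes B_x\otimes C_z,\qquad \Pi=\E_W\Pi_W.
\end{equation}
Coset states are real, so the winning probability is $\Tr[\Pi J]$, where $J$ is the normalized Choi state of $\Phi$ \cite{CV}. It is therefore at most $\|\Pi\|$. Conjugating by $H^{\otimes n}$ and exchanging the players turns \eqref{eq:Pi} into an operator of the same form with $n-k$ in place of $k$. We call this the \emph{Hadamard symmetry}.

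In the extended nonlocal form of the game, the players may replace $J$ by any state. Our upper bounds are bounds on $\|\Pi\|$ and our strategies are channels, so the results hold for both forms. A strategy is called unentangled if its state is separable between Alice and the players. By \cite[Theorem~2]{SS}, the best such strategy wins with probability
\[
u_{n,k}=\binom nk_2^{-1}\sum_{i=0}^k2^{i^2}\binom{n-k}{i}_2\binom ki_2\,2^{-i}.
\]
For a fixed $V\in G(n,k)$, the coefficient of $2^{-i}$ is the probability that $\dim(V\cap W)=k-i$. Hence $u_{n,k}=2^{-k}\E_W|V\cap W|$. Each nonzero vector lies in $W$ with probability $(2^k-1)/(2^n-1)$, which gives \eqref{eq:u}.

\section{An Upper Bound on the Winning Probability}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $1\le k\le n/2$. For all projective measurements, $\|\Pi\|\le 2^{-k}+200\sqrt k\,2^{-n/2}$. Consequently, the same bound holds for $p_{n,k}$.
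\end{theorem}

The proof occupies this section. We fix the measurements, and we allow any $1\le k\le n-1$ until the final step. A single player can always succeed by taking the whole state, so we cannot bound his success by a small number. We bound it instead by a small number plus an operator that is concentrated on few basis vectors.

\begin{definition}
Let $\eps,c>0$. The pair $(\eps,c)$ is a \emph{bound for Bob} if there are operators $Y_a\ge0$ on $\cH_B$ with
\[
\Pi\le\eps I+\sum_a\proj a\otimes Y_a\otimes I,\qquad\sum_aY_a\le cI.
\]
It is a \emph{bound for Charlie} if there are $Y'_b\ge0$ on $\cH_C$ with
\[
\Pi\le\eps I+\sum_b\proj{\hat b}\otimes I\otimes Y'_b,\qquad\sum_bY'_b\le cI.
\]
\end{definition}

We will derive bounds for each player and then combine them by an uncertainty relation.

\subsection{Passing to Smaller Flats}

\begin{lemma}\label{lem:half}
Let $\sigma>0$. Let $\rho_x\ge0$ be operators indexed by the $d$-flats of $\F_2^n$, with $\E_{x\in\CS(W)}\rho_x=\sigma$ for every $W\in G(n,d)$. For $0\le j\le d$ and a $(d-j)$-flat $y$, put $\rho_y=\E_{x\supseteq y}\rho_x$. Then
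\[
\E_yD(\rho_y\|\sigma)\le2^{-j}\,\E_xD(\rho_x\|\sigma).
\]
\end{lemma}
\begin{proof}
By homogeneity, assume $\Tr\sigma=1$. The operators $\rho_y$ again average to $\sigma$ over the cosets of any fixed subspace, so by induction it suffices to treat $j=1$. Write $J_d=\E_xD(\rho_x\|\sigma)$ and $J_{d-1}=\E_yD(\rho_y\|\sigma)$. Both are nonnegative by Fact~\ref{f:klein} of the appendix.

Fix $K\in G(n,d-1)$, and let $N$ be the number of its cosets. The $d$-flats containing $y\in\CS(K)$ are the sets $y\cup y'$ with $y'\in\CS(K)\setminus\{y\}$. Since $\rho_y$ is the average over these, it is also the average of $\rho_{y\cup y'}$ over all $y'\in\CS(K)$, including $y'=y$. Consider the state
\[
\frac1{N^2}\sum_{y,y'\in\CS(K)}\proj y_Y\otimes\proj{y'}_{Y'}\otimes(\rho_{y\cup y'})_R.
\]
Its marginals on $YR$ and $Y'R$ both equal $N^{-1}\sum_y\proj y\otimes\rho_y$, and its marginal on $R$ is $\sigma$. Writing $\mathsf S$ for conditional entropy, strong subadditivity (Fact~\ref{f:ssa}) gives
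\begin{align*}
\E_{y,y'}D(\rho_{y\cup y'}\|\sigma)&=2\ln N-\mathsf S(YY'|R)\\
&\ge2\ln N-2\,\mathsf S(Y|R)\\
&=2\,\E_{y\in\CS(K)}D(\rho_y\|\sigma).
\end{align*}
Now average over $K$. Conditioned on $y\ne y'$, the union $y\cup y'$ is a uniform $d$-flat. Thus $(1-\frac1N)J_d+\frac1NJ_{d-1}\ge2J_{d-1}$, and so $J_{d-1}\le\frac{N-1}{2N-1}J_d\le\frac12J_d$.
\end{proof}

We first use this to control the large eigenvalues of averaged projectors. For integers $\ell\ge0$, define the thresholds
\[
\kappa_\ell=2^{-k}\exp(2^\ell).
\]

\begin{lemma}\label{lem:tail}
Let $\Gamma_z$ be projectors indexed by the $(n-k)$-flats, such that distinct cosets of the same subspace have orthogonal projectors. For $0\le j\le n-k$ and an $(n-k-j)$-flat $y$, put $\Gamma_y=\E_{z\supseteq y}\Gamma_z$. Then
\[
\sum_{\ell\ge0}2^\ell\,\E_y\Tr(\Gamma_y-\kappa_\ell I)_+\le2k2^{-j}\,\E_z\Tr\Gamma_z.
\]
\end{lemma}
\begin{proof}
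Let $\rho_z=2^k\Gamma_z+I-\sum_{z'}\Gamma_{z'}$, where $z'$ runs over all $2^k$ cosets of the subspace of $z$. These operators satisfy the hypothesis of Lemma~\ref{lem:half} with $\sigma=I$. Their eigenvalues lie in $\{0,1,2^k\}$, and $D(\rho_z\|I)=k2^k\ln2\cdot\Tr\Gamma_z$. Let $\eta(t)=t\ln t-t+1\ge0$. Since $\E_y\rho_y=I$,
\[
\E_y\Tr\eta(\rho_y)=\E_yD(\rho_y\|I)\le k2^{k-j}\,\E_z\Tr\Gamma_z.
\]
The nondecreasing function $F(t)=\sum_\ell2^\ell(t-\exp(2^\ell))_+$ vanishes on $[0,1]$. For $t\ge1$ its slope is at most $2\ln t=2\eta'(t)$, so $F\le2\eta$. From $2^k\Gamma_y\le\rho_y$ and the monotonicity of eigenvalues,
\[
\Tr F(2^k\Gamma_y)\le\Tr F(\rho_y)\le2\Tr\eta(\rho_y).
\]
Average over $y$ and divide by $2^k$.
\end{proof}

\subsection{Bounding a Single Player}
The second use of Lemma~\ref{lem:half} descends all the way to points.

\begin{lemma}\label{lem:single}
Let $A_v\ge0$ be operators indexed by the $d$-flats, let $\beta=2^{d-n}$, and let $L\ge0$. Suppose that for every $U\in G(n,d)$,
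\[
\sum_{v\in\CS(U)}A_v\le I,\qquad\sum_{v\in\CS(U)}A_v\ln(A_v/\beta)\le LI.
\]
Let $s>0$ and $\eps=\beta(e^s-1)/s$. Then there are $Y_a\ge0$ with $\sum_aY_a\le\frac{L+1}sI$ and
\[
\E_U\sum_{v\in\CS(U)}P_v\otimes A_v\le\eps I+\sum_a\proj a\otimes Y_a.
\]
\end{lemma}
\begin{proof}
The left side equals $\sum_a\proj a\otimes A_a$, where $A_a=\E_{v\ni a}A_v$. We therefore minimize $c$ subject to $Y_a\ge0$, $Y_a\ge A_a-\eps I$, and $\sum_aY_a\le cI$. This semidefinite program is strictly feasible and attains its minimum. By strong duality, the minimum equals the maximum of
\begin{equation}\label{eq:dual}
\sum_a\Tr[(A_a-\eps I)R_a]
\end{equation}
over states $\sigma$ and operators $0\le R_a\le\sigma$. We must bound \eqref{eq:dual} by $(L+1)/s$. By continuity, we may assume $\sigma>0$ and write $R_a=\sigma^{1/2}T_a\sigma^{1/2}$ with $0\le T_a\le I$.

For $v\in\CS(U)$, define
\begin{gather*}
\rho'_v=\beta^{-1}\sigma^{1/2}A_v\sigma^{1/2},\qquad\sigma_U=\E_{v\in\CS(U)}\rho'_v\le\sigma,\\
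\rho_v=\rho'_v+(\sigma-\sigma_U).
\end{gather*}
The $\rho_v$ satisfy the hypothesis of Lemma~\ref{lem:half}. With averages over $v\in\CS(U)$, Facts~\ref{f:sub}, \ref{f:klein}, and~\ref{f:bs} give
\begin{align*}
\E_vD(\rho_v\|\sigma)&\le\E_vD(\rho'_v\|\sigma_U)\\
&=\E_vD(\rho'_v\|\sigma)-D(\sigma_U\|\sigma)\\
&\le\sum_v\Tr[\sigma A_v\ln(A_v/\beta)]+1\le L+1.
\end{align*}
Lemma~\ref{lem:half} with $j=d$ now yields $\beta\sum_aD(\rho_a\|\sigma)\le L+1$. Apply Fact~\ref{f:test} to each $\rho_a$ and $T_a$, and sum over $a$. Since $\E_a\rho_a=\sigma$, we get
\[
\sum_a\Tr[(\beta\rho_a-\eps\sigma)T_a]\le\frac{L+1}s.
\]
The left side is at least \eqref{eq:dual}, because $\beta\rho_a\ge\sigma^{1/2}A_a\sigma^{1/2}$.
\end{proof}

\subsection{Using Charlie's Success to Bound Bob}
Applied to Bob's own measurement, Lemma~\ref{lem:single} needs $L=(n-k)\ln2$. We can lower $L$ by using the fact that Charlie must be correct as well. The tool is the following overlap inequality. Its quantity $\Lambda$ is the overlap of the two Nussbaum--Szko\l a distributions \cite{NS}, written as an integral of spectral projectors in the manner of Connes \cite{Connes}.

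\begin{lemma}\label{lem:overlap}
Let $\theta,\phi\in\cH\otimes\cH_C$ be vectors with marginals $\theta^C,\phi^C$ on $\cH_C$. Let $Q$ be a projector on $\cH$ with $Q\phi=\phi$. Then
\[
|\langle\theta|\phi\rangle|^2\le\Lambda(\theta,\phi)\bigl(\|Q\theta\|^2+\|\phi\|^2\bigr),
\]
where $\Lambda(\theta,\phi)=\int_0^\infty\Tr\bigl[\{\theta^C>t\}\{\phi^C>t\}\bigr]\,dt$.
\end{lemma}
\begin{proof}
Take Schmidt decompositions $\theta=\sum_i\sqrt{p_i}\,e_i\otimes f_i$ and $\phi=\sum_l\sqrt{q_l}\,e'_l\otimes f'_l$ with positive coefficients. Then
\[
\Lambda(\theta,\phi)=\sum_{i,l}\min(p_i,q_l)\,|\langle f_i|f'_l\rangle|^2.
\]
Since $p_iq_l\le\min(p_i,q_l)(p_i+q_l)$, the Cauchy--Schwarz inequality gives
\[
|\langle\theta|\phi\rangle|^2\le\Lambda(\theta,\phi)\sum_{i,l}(p_i+q_l)\,|\langle e_i|e'_l\rangle|^2.
\]
The orthonormal vectors $e'_l$ lie in the range of $Q$. Hence the last sum is at most $\sum_ip_i\|Qe_i\|^2+\sum_lq_l$, as required.
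\end{proof}

\begin{lemma}\label{lem:flat}
Let $0\le j\le n-k$ and $h=\max\{1,k2^{-j}\}$. There are operators $A_v\ge0$ on $\cH_B$, indexed by the $(k+j)$-flats, such that for every $U\in G(n,k+j)$,
\begin{equation}\label{eq:Acond}
\sum_{v\in\CS(U)}A_v\le I,\qquad\sum_{v\in\CS(U)}A_v\ln(2^kA_v)\le8hI,
\end{equation}
and such that
\begin{equation}\label{eq:dom}
\Pi\le7\,\E_U\sum_{v\in\CS(U)}P_v\otimes A_v\otimes I.
\end{equation}
\end{lemma}
\begin{proof}
Let $(W,U)$ be uniform among pairs with $W\in G(n,k)$, $U\in G(n,k+j)$, and $W\subseteq U$. The projector
\[
Q_{W,U}=\sum_{v\in\CS(U)}P_v\otimes\sum_{x\in\CS(W),\,x\subseteq v}B_x
\]
tests whether Bob's guess is correct modulo $U$. Its average over $W\subseteq U$ has the form $Q_U=\sum_vP_v\otimes\bar B_v$, where $\{\bar B_v\}_{v\in\CS(U)}$ is a POVM.

\smallskip\noindent\emph{Step 1: The operators $A_v$.}
Choose the integer $r\ge0$ with $h\le2^r<2h$, and let
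\[
g(t)=\begin{cases}
t,&0\le t\le\kappa_{r+1},\\
2^{r-\ell}t,&\kappa_{\ell+1}<t\le\kappa_{\ell+2},\ \ \ell\ge r.
\end{cases}
\]
Then $0\le g(t)\le t$ and $g(t)\ln(2^kg(t))\le2^{r+2}t\le8ht$. Hence $A_v=g(\bar B_v)$ satisfies \eqref{eq:Acond}, and \eqref{eq:dom} reads $\Pi\le7\,\E_Ug(Q_U)$.

\smallskip\noindent\emph{Step 2: Charlie's marginals.}
Fix any vector $\psi$ with $\lambda=\langle\psi|\Pi|\psi\rangle>0$, and put $\phi_W=\lambda^{-1/2}\Pi_W\psi$. Then
\[
\E\|\phi_W\|^2=1,\quad\E\langle\psi|\phi_W\rangle=\sqrt\lambda,\quad Q_{W,U}\phi_W=\phi_W.
\]
For $z\in\CS(W^\perp)$, write $\hat P_z\phi_W=\sum_x\ket{W_{x,z}}\otimes\xi_{x,z}$, where $\xi_{x,z}$ lies in the range of $B_x\otimes C_z$. Let $\omega_z$ be the marginal of this vector on $\cH_C$. It is supported in the range of $C_z$.

Let $y\in\CS(U^\perp)$, and let $z=y+W^\perp$ be the coset of $W^\perp$ containing $y$. The marginal of $\hat P_y\phi_W$ on $\cH_C$ is exactly $2^{-j}\omega_z$. Indeed, tracing out $\cH_B$ removes the cross terms between different $x$, and $\|\hat P_y\ket{W_{x,z}}\|^2=|y|/|z|=2^{-j}$. Also, $\hat P_y$ commutes with $Q_{W,U}$, by \eqref{eq:PP} applied to $U$. Thus $\hat P_y\phi_W$ lies in the range of $Q_{W,U}$.

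For each $t>0$, the projectors $\Gamma_z(t)=\{2^{-j}\omega_z>t\}$ satisfy the hypothesis of Lemma~\ref{lem:tail}. Define
\[
\eps_\ell=2^{k+j}\int_0^\infty\E_y\Tr(\Gamma_y(t)-\kappa_\ell I)_+\,dt.
\]
Since $2^{k+j}\int_0^\infty\E_z\Tr\Gamma_z(t)\,dt=2^k\E_z\Tr\omega_z=1$, that lemma gives
\begin{equation}\label{eq:eps}
\sum_{\ell\ge0}2^\ell\eps_\ell\le2h.
\end{equation}

\smallskip\noindent\emph{Step 3: Vectors that depend only on $U$.}
Let $\theta_U$ be any family of vectors indexed by $U$, and let
\[
q=\E\langle\theta_U|Q_U|\theta_U\rangle=\E\|Q_{W,U}\theta_U\|^2.
\]
We claim that for every $\ell\ge0$,
\begin{equation}\label{eq:test}
|\E\langle\theta_U|\phi_W\rangle|^2\le\min\bigl\{q,\ 2\kappa_\ell\,\E\|\theta_U\|^2+2\eps_\ell\,q\bigr\}.
\end{equation}
The bound $q$ follows from $Q_{W,U}\phi_W=\phi_W$ and Cauchy--Schwarz. For the other bound, we may therefore assume $q>0$ and rescale $\theta_U$ so that $q=1$. Write $\langle\theta_U|\phi_W\rangle$ as the sum of $\langle\hat P_y\theta_U|\hat P_y\phi_W\rangle$ over the $2^{k+j}$ cosets $y$ of $U^\perp$. Apply Lemma~\ref{lem:overlap} to each term with $Q=Q_{W,U}$, and then apply Cauchy--Schwarz over $W$, $U$, and $y$. This gives
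\[
|\E\langle\theta_U|\phi_W\rangle|^2\le2\,\E\sum_y\Lambda(\hat P_y\theta_U,\hat P_y\phi_W).
\]
The projector $\Theta_y(t)=\{(\hat P_y\theta_U)^C>t\}$ does not depend on $W$. For fixed $U$ and $y$, the flat $y+W^\perp$ is uniform among the $(n-k)$-flats containing $y$. So the right side equals
\[
2\,\E_U\sum_y\int_0^\infty\Tr[\Theta_y(t)\Gamma_y(t)]\,dt.
\]
Now use $\Tr[\Theta\Gamma]\le\kappa_\ell\Tr\Theta+\Tr(\Gamma-\kappa_\ell I)_+$ together with $\sum_y\int_0^\infty\Tr\Theta_y(t)\,dt=\|\theta_U\|^2$. This proves \eqref{eq:test}.

\smallskip\noindent\emph{Step 4: Summing over the spectrum of $Q_U$.}
Write $\psi=\theta^{*}_U+\sum_{\ell\ge r}\theta^{\ell}_U$. Here $\theta^*_U$ and $\theta^\ell_U$ are the projections of $\psi$ onto the spectral subspaces of $Q_U$ for $[0,\kappa_{r+1}]$ and $(\kappa_{\ell+1},\kappa_{\ell+2}]$. Let $q_*$ and $q_\ell$ be the corresponding values of $q$. Then
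\[
q_*+\sum_{\ell\ge r}2^{r-\ell}q_\ell=\E_U\langle\psi|g(Q_U)|\psi\rangle.
\]
Moreover, $\kappa_\ell\E\|\theta_U^\ell\|^2\le(\kappa_\ell/\kappa_{\ell+1})q_\ell=e^{-2^\ell}q_\ell$. By \eqref{eq:test},
\[
\sqrt\lambda\le\sqrt{q_*}+\sum_{\ell\ge r}\sqrt{2(e^{-2^\ell}+\eps_\ell)\,q_\ell}.
\]
Cauchy--Schwarz gives $\lambda\le K\,\E_U\langle\psi|g(Q_U)|\psi\rangle$, where
\[
K=1+2\sum_{\ell\ge r}2^{\ell-r}(e^{-2^\ell}+\eps_\ell)\le1+\frac{2(1+2h)}{h}\le7.
\]
Here we used \eqref{eq:eps} and $\sum_\ell2^\ell e^{-2^\ell}\le\sum_{i\ge1}ie^{-i}<1$. The function $g$ does not depend on $\psi$, so \eqref{eq:dom} follows.
\end{proof}

Put $\alpha=2^{k-n}$ and $\gamma=2^{-k}$. These are Bob's and Charlie's probabilities of guessing blindly. Let $\beta=2^j\alpha$ be any power of two in $[\alpha,1]$, and write $\ln^+=\max\{0,\ln\}$. The operators of Lemma~\ref{lem:flat} satisfy the hypothesis of Lemma~\ref{lem:single} with $L=8h+\ln^+(\gamma/\beta)$. Hence, for every $s>0$, a bound for Bob is given by
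\begin{equation}\label{eq:bob}
\begin{aligned}
\eps&=7\beta(e^s-1)/s,\\
c&=7\bigl(9\max\{1,k\alpha/\beta\}+\ln^+(\gamma/\beta)\bigr)/s.
\end{aligned}
\end{equation}
By the Hadamard symmetry, for every power of two $\beta\in[\gamma,1]$ and every $s>0$, a bound for Charlie is given by
\begin{equation}\label{eq:charlie}
\begin{aligned}
\eps'&=7\beta(e^s-1)/s,\\
c'&=7\bigl(9\max\{1,(n-k)\gamma/\beta\}+\ln^+(\alpha/\beta)\bigr)/s.
\end{aligned}
\end{equation}

\subsection{Combining the Two Bounds}

\begin{lemma}\label{lem:unc}
Let $(\eps,c)$ be a bound for Bob and $(\eps',c')$ a bound for Charlie. If $\lambda=\|\Pi\|>\max\{\eps,\eps'\}$, then
\[
(\lambda-\eps)(\lambda-\eps')\le\max\{\eps\eps',\,2^{-n}cc'\}.
\]
\end{lemma}
\begin{proof}
Write the two bounds as $\Pi\le\eps I+Y$ and $\Pi\le\eps'I+Y'$. Take unit vectors $\xi=\sum_a\ket a\otimes\xi_a$ and $\zeta=\sum_b\ket{\hat b}\otimes\zeta_b$. Since $Y_a$ commutes with $Y'_b$, we may exchange them before applying Cauchy--Schwarz, as in \cite{ARS,Rag}:
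\begin{align*}
|\langle\xi|\sqrt Y\sqrt{Y'}|\zeta\rangle|
&\le2^{-n/2}\sum_{a,b}\bigl\|\sqrt{Y'_b}\,\xi_a\bigr\|\,\bigl\|\sqrt{Y_a}\,\zeta_b\bigr\|\\
&\le\sqrt{2^{-n}cc'}.
\end{align*}
Thus $\|\sqrt{Y/\eps}\sqrt{Y'/\eps'}\|\le\mu$, where $\mu^2=2^{-n}cc'/(\eps\eps')$.

Let $\psi$ be a unit eigenvector of $\Pi$ with eigenvalue $\lambda$, and let $\langle\cdot\rangle$ denote expectation in $\psi$. From $\lambda\proj\psi\le\eps I+Y$, we get $\langle(\eps I+Y)^{-1}\rangle\le1/\lambda$. So for $R=Y(\eps I+Y)^{-1}$, the number $r=\langle R\rangle$ satisfies $1-\eps/\lambda\le r<1$. Put
\[
u=\langle R-R^2\rangle,\qquad w=\langle R^2\rangle-r^2.
\]
These are nonnegative, and $u+w=r(1-r)$. Define $R',r',u',w'$ in the same way from $Y'$ and $\eps'$.

The identity $R=\sqrt{R-R^2}\sqrt{Y/\eps}$ and its analog for $R'$ give $|\langle RR'\rangle|\le\mu\sqrt{uu'}$. Cauchy--Schwarz gives $|\langle RR'\rangle-rr'|\le\sqrt{ww'}$. Therefore
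\begin{align*}
rr'&\le\mu\sqrt{uu'}+\sqrt{ww'}\\
&\le\max\{1,\mu\}\sqrt{r(1-r)\,r'(1-r')}.
\end{align*}
Since $r,r'>0$, this says $\frac r{1-r}\cdot\frac{r'}{1-r'}\le\max\{1,\mu^2\}$. Finally, $\frac r{1-r}\ge\frac{\lambda-\eps}\eps$, and likewise for $r'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Now $k\le n/2$, so $\alpha\le\gamma$. Put $\lambda=\|\Pi\|$ and
\[
\Delta=\sqrt k\,2^{-n/2}=\sqrt{k\alpha\gamma}\le1,\qquad\delta=\Delta/\gamma.
\]

\emph{Case $\delta\ge1$.} Here $2^{n-2k}\le k$, so $n-k\le2k$. Let $\beta$ be the power of two in $(\Delta/2,\Delta]$. Then $\alpha\le\gamma\le\beta\le1$. With $s=1$, equations \eqref{eq:bob} and \eqref{eq:charlie} give
\[
\eps=\eps'\le13\Delta,\qquad c\le126\Delta/\gamma,\qquad c'\le252\Delta/\alpha.
\]
Hence $2^{-n}cc'\le(179\Delta)^2$, and Lemma~\ref{lem:unc} yields $\lambda\le192\Delta$.

\emph{Case $\delta<1$.} For Bob, let $\beta$ be the power of two in $[k\alpha,2k\alpha)=[\delta^2\gamma,2\delta^2\gamma)$. It lies in $[\alpha,1]$. With $s=1+\ln(1/\delta)$, equation \eqref{eq:bob} gives
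\[
\eps\le14e\,\delta\gamma\le39\Delta,\qquad c\le7\cdot\frac{9+2\ln(1/\delta)}{1+\ln(1/\delta)}\le63.
\]
For Charlie, start from $\Pi\le\E_W\sum_z\hat P_z\otimes I\otimes C_z$. Apply Lemma~\ref{lem:single} in the Hadamard basis to the projectors $C_z$, with $d=n-k$, $L=k\ln2$, and $s=\delta$. We obtain a bound for Charlie with
\[
\eps'=\gamma\,\frac{e^\delta-1}\delta\le\gamma+\Delta\le2\gamma,\qquad c'\le\frac{2k}\delta.
\]
Thus $\eps\eps'\le78\Delta\gamma$ and $2^{-n}cc'\le126\Delta\gamma$. If $\lambda\le\gamma+39\Delta$, we are done. Otherwise $\lambda-\eps>\gamma$ and $\lambda>\eps'$, so Lemma~\ref{lem:unc} gives $\lambda-\eps'\le126\Delta$. Hence $\lambda\le\gamma+127\Delta$.
\end{proof}

\section{Coset State Splitting and Representation}\label{sec:rep}
We now turn to lower bounds. This section prepares one tool for each of our two strategies.

\subsection{Splitting in the Hadamard Basis}
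Suppose Bob keeps the input qubits, while Charlie receives a state that depends on their Hadamard label $b$. Charlie's register disturbs the phases that encode $x$. Bob can repair those phases if Charlie's correct outcome leaves no further trace of $b$.

\begin{proposition}\label{prop:follow}
Let $\tau_b$, $b\in\F_2^n$, be states on $\cH_C$, and let Charlie's measurements $\{C_z\}$ be projective. Suppose that for every $(n-k)$-flat $z$, the operator $\omega_z=C_z\tau_bC_z$ is the same for all $b\in z$. Then $p_{n,k}\ge\E_z\Tr\omega_z$.
\end{proposition}
\begin{proof}
Purify $\tau_b$ to $\ket{\tau_b}_{B_2C}$. Use the isometry $\ket{\hat b}\mapsto\ket{\hat b}_{B_1}\ket{\tau_b}_{B_2C}$ as the channel, and give $B_1B_2$ to Bob.

Fix $W$. For each $z\in\CS(W^\perp)$, the vectors $(I\otimes C_z)\ket{\tau_b}$ with $b\in z$ all purify $\omega_z$. So there are unitaries $V_b$ on $B_2$ that map them to one vector $\ket{\omega_z}$. Bob applies $\sum_b\proj{\hat b}\otimes V_b$.

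The input $\ket{W_{x,z}}$ is a combination of the $\ket{\hat b}$ with $b\in z$. Hence the branch in which Charlie outputs $z$ becomes $\ket{W_{x,z}}\otimes\ket{\omega_z}$. This branch has probability $\Tr\omega_z$, and in it Bob finds $x$ by measuring $B_1$ in the computational basis.
\end{proof}

\subsection{Coset State Representation in a Mixed Basis}
Let $W\in G(2m,m)$, and write vectors as pairs of $m$-bit halves. Let $W_0=\{u:(u,0)\in W\}$ and $d=\dim W_0$. Let $S=W_0^\perp\subseteq\F_2^m$, and let $T$ be the projection of $W$ onto the second half. Both have $N=2^{m-d}$ elements. Fix complements $S'$ and $T'$ of $S$ and $T$ in $\F_2^m$, and a linear map $A:T\to\F_2^m$ with $(Aw,w)\in W$ for all $w\in T$.

\begin{proposition}\label{prop:mixed}
Each coset of $W$ has a representative $(x_1,x_2)$ with $x_2\in T'$, and is specified by $x_2$ and the functional $v\mapsto v\cdot x_1$ on $S$. Each coset of $W^\perp$ has a representative $(z_1,z_2)$ with $z_1\in S'$, and is specified by $z_1$ and the functional $w\mapsto w\cdot z_2$ on $T$. Up to sign, $\ket{W_{x,z}}$ equals
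\[
\frac1N\sum_{v\in S,\,w\in T}(-1)^{v\cdot Aw+v\cdot x_1+w\cdot z_2}\ket{\widehat{z_1+v}}\ket{x_2+w}.
\]
\end{proposition}
\begin{proof}
We have $W=\{(Aw+u,w):w\in T,\,u\in S^\perp\}$, which gives the first claim. A pair $(v,t)$ lies in $W^\perp$ exactly when $v\in S$ and $t\cdot w=v\cdot Aw$ for all $w\in T$. So $W^\perp$ projects onto $S$ in the first half and meets the second half in $T^\perp$, which gives the second claim.

By \eqref{eq:coset}, the second register is supported on $x_2+T$. For $v\in\F_2^m$ and $w\in T$, the amplitude of $\ket{\widehat{z_1+v}}\ket{x_2+w}$ is
\[
2^{-m}(-1)^{z_1\cdot x_1+v\cdot x_1+v\cdot Aw+w\cdot z_2}\sum_{u\in W_0}(-1)^{v\cdot u}.
\]
The sum is $2^d$ for $v\in S$ and zero otherwise.
\end{proof}

\section{Improved Winning Strategies}\label{sec:strat}

\subsection{Strategy Motivation}
The smallest game already shows how a general channel helps.

\begin{example}\label{ex:two}
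Let $n=2$ and $k=1$. In Proposition~\ref{prop:follow}, give Charlie the qubit
\[
\tau_b=\frac12\Bigl(I+\frac{(-1)^{b_1}X+(-1)^{b_2}Y+(-1)^{b_1+b_2}Z}{\sqrt3}\Bigr).
\]
If $W=\{0,u\}$, he must guess $u\cdot b$. He measures $X$, $Y$, or $Z$ when $u$ is $10$, $01$, or $11$, respectively. For every $b\in z$, we have $C_z\tau_bC_z=\frac12(1+\frac1{\sqrt3})C_z$. So the players win with probability $\frac12+\frac1{2\sqrt3}>\frac23$.
\end{example}

\begin{proposition}
The strategy of Example~\ref{ex:two} is optimal, so $p_{2,1}=\frac12+\frac1{2\sqrt3}$.
\end{proposition}
\begin{proof}
For $i=1,2,3$, let $W_i=\{0,u_i\}$ be the three subspaces and let $W_i^\perp=\{0,s_i\}$. Then $s_i\cdot u_j=1$ exactly when $i\ne j$. Let $B_i$ and $C_i$ be the players' $\pm1$-valued observables. Put $\mathsf b_i=Z^{s_i}\otimes B_i\otimes I$ and $\mathsf c_i=X^{u_i}\otimes I\otimes C_i$. Then $\mathsf b_i$ commutes with $\mathsf c_i$ and anticommutes with $\mathsf c_j$ for $j\ne i$.

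Let $\mathsf b=\sum_i\mathsf b_i$, $\mathsf c=\sum_i\mathsf c_i$, and $K=\sum_i(I-\mathsf b_i\mathsf c_i)\ge0$. Then
\[
12\,\Pi=\sum_i(I+\mathsf b_i)(I+\mathsf c_i)=6I+\mathsf b+\mathsf c-K.
\]
We have $\mathsf{bc}+\mathsf{cb}=6I-2K$ and $(\mathsf b-\mathsf c)^2\le3\sum_i(\mathsf b_i-\mathsf c_i)^2=6K$. Therefore
\[
(\mathsf b+\mathsf c)^2\le12I+2K\le(\sqrt{12}\,I+K)^2.
\]
The square root is operator monotone, so $\mathsf b+\mathsf c\le\sqrt{12}\,I+K$. Hence $12\,\Pi\le(6+\sqrt{12})I$.
\end{proof}

\subsection{Bob and Charlie Use Anticommuting Observables}
We extend Example~\ref{ex:two} to all parameters. Charlie receives $k-1$ bits of $b$ outright. He also receives a register from which he can estimate any one parity of a second block of bits. That register uses anticommuting observables, as in Tsirelson's construction \cite{Tsi}.

\begin{theorem}\label{thm:lower}
For all $1\le k\le n/2$, we have $p_{n,k}\ge u_{n,k}+\frac1{30}2^{-n/2}$.
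\end{theorem}
\begin{proof}
Let $r=n-2k+2\ge2$ and $\nu=(2^r-1)^{-1/2}$. Split $b=(b_1,b_2,b_3)$ into blocks of lengths $k-1$, $r$, and $k-1$. Let $M_u$, $u\in\F_2^r$, be pairwise anticommuting Hermitian unitaries on a space of dimension $D_0$. They are traceless. Define
\[
\tau_b=\proj{b_1}\otimes\frac1{D_0}\Bigl(I+\nu\sum_{u\ne0}(-1)^{u\cdot b_2}M_u\Bigr).
\]
The operator added to $I$ squares to $I$, so $\tau_b$ is a state.

Given $W$, let $W_1$ consist of its vectors supported on the first block, and let $W_2$ consist of those supported on the first two blocks. Let $d=\dim W_1$, and note that $\dim W_2\ge1$. To name $z$, Charlie must guess $u\cdot b$ for each $u$ in a basis of $W$. He fixes a basis that extends a basis of $W_1$. If $W_2\ne W_1$, he includes in it a vector $u^*=(u_1,u_2,0)\in W_2$ with $u_2\ne0$. He then proceeds as follows.
\begin{enumerate}[leftmargin=0.55cm]
\item If $W_2\ne W_1$, he applies $M_0^{u_1\cdot b_1}$ to his second register, controlled on the first. He measures $M_{u_2}$ and uses the outcome as his guess for $(-1)^{u^*\cdot b}$. If $W_2=W_1$, he measures $M_0$ instead, which gives a uniform bit.
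\item On his first register, he measures all $Z^u$ with $u\in W_1$ and all $X^s$ with $s\in\F_2^{k-1}$ orthogonal to $W_1$. This is a basis measurement. It reveals $u\cdot b$ for $u\in W_1$ and gives $k-1-d$ uniform bits.
\item He uses the uniform bits as his remaining guesses.
\end{enumerate}
These steps define a projective measurement with one outcome for each $z$. If $E$ is an eigenprojector of the operator measured in step 1, then $EM_uE=0$ for every other $M_u$. Let $\iota=1$ if $W_2\ne W_1$, and $\iota=0$ otherwise. For all $b\in z$, it follows that
\[
C_z\tau_bC_z=2^{d+1-k}(1+\nu\iota)\,\frac{C_z}{D_0},\qquad\Tr C_z=\frac{D_0}2.
\]
Proposition~\ref{prop:follow} therefore gives
\begin{equation}\label{eq:low}
2^kp_{n,k}\ge\E|W_1|+\nu\,\E[\iota|W_1|].
\end{equation}

It remains to count. Put $N=2^n-1$, $a=2^{k-1}-1$, and
\[
\chi=\frac{2^{n-k}(2^k-1)}N=1-\frac{2^{n-k}-1}N\ge\frac12.
\]
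By linearity of expectation and \eqref{eq:u},
\begin{equation}\label{eq:W1}
\E|W_1|=1+\frac{a(2^k-1)}N=2^ku_{n,k}-2^{1-r}\chi.
\end{equation}
Conditioned on $\dim W_2=t\ge1$, the space $W_2$ is uniform in $G(n-k+1,t)$. Choose a basis for it one vector at a time. The first vector lies in the first block with probability $a/(2^{n-k+1}-1)$. If all earlier vectors do, each later one does so with probability at most $2^{-r}<\frac12$. Hence
\[
\E[(1-\iota)|W_1|]\le\frac{2a}{2^{n-k+1}-1}\le\frac{a(2^k+1)}N,
\]
where the last step uses $k\le n-k$. Subtracting this from $\E|W_1|$ gives $\E[\iota|W_1|]\ge1-2a/N\ge\chi$. By \eqref{eq:low} and \eqref{eq:W1},
\[
2^k(p_{n,k}-u_{n,k})\ge\chi\,(\nu-2^{1-r}).
\]
For $r\ge2$, we have $2^{1-r}\le\frac{\sqrt3}2\nu$. Also, $\nu\ge2^{-r/2}=2^{k-1-n/2}$. The theorem follows because $\frac14(1-\frac{\sqrt3}2)>\frac1{30}$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove \eqref{eq:main}.

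\subsection{Bob and Charlie Play a Random XOR Game}
When $n=2m$ and $k=m$, the players can gain more. They split the qubits in half as in \cite{SSS}, but the channel first applies a fixed pattern of signs and also supplies shared entanglement. The sign pattern turns their task into a random XOR game.

\begin{theorem}\label{thm:four}
As $m\to\infty$, we have $p_{2m,m}\ge(4-o(1))2^{-m}=(2-o(1))\,u_{2m,m}$.
\end{theorem}
\begin{proof}
Let $f:\F_2^m\times\F_2^m\to\{\pm1\}$. The channel applies the unitary $\ket{\hat v}\ket w\mapsto f(v,w)\ket{\hat v}\ket w$ and gives the two halves to Bob and Charlie. It also gives them a maximally entangled state $\Omega$, large enough for Fact~\ref{f:tsi} with matrices of order up to $2^m$.

Fix $W$, and use the notation of Proposition~\ref{prop:mixed}. Bob measures which coset of $S$ contains his Hadamard label, and learns $z_1$. Charlie measures which coset of $T$ contains his computational label, and learns $x_2$. Neither measurement disturbs the state.

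Each player now knows a string that the other needs. Following \cite{SSS}, they correlate their guesses through a fixed bijection $\pi:S'\to T'$. Bob assumes $x_2=\pi(z_1)$, and Charlie assumes $z_1=\pi^{-1}(x_2)$. With probability $2^{-d}$ both are right, and then both know the $N\times N$ sign matrix
\[
M_{v,w}=(-1)^{v\cdot Aw}f(z_1+v,\,x_2+w),\quad v\in S,\ w\in T.
\]
Let $R_v$ and $R'_w$ be the unitaries that Fact~\ref{f:tsi} assigns to $M$. Bob applies $R_v$ to his half of $\Omega$, controlled on $v$. Charlie applies $R'_w$ to his half, controlled on $w$. They then measure $v$ and $w$ in the Fourier bases of $S$ and $T$. By Proposition~\ref{prop:mixed}, they obtain the functionals $v\mapsto v\cdot x_1$ and $w\mapsto w\cdot z_2$, and thus win, with probability
\[
\Bigl\|\frac1{N^2}\sum_{v,w}M_{v,w}\,(R_v\otimes R'_w)\ket\Omega\Bigr\|^2\ge\bias(M)^2.
\]

Now choose $f$ uniformly at random. For fixed $W$, $z_1$, and $x_2$, the matrix $M$ is a uniform sign matrix. Fact~\ref{f:xor} gives $\E_f\bias(M)^2\ge(4-o(1))/N$ as $N\to\infty$. So, uniformly over all $W$ with $d\le m/2$, the winning probability averaged over $f$ is at least
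\[
2^{-d}\,\frac{4-o(1)}{2^{m-d}}=(4-o(1))\,2^{-m}.
\]
Since $\E_W2^d=1+(2^m-1)^2/(2^{2m}-1)<2$, Markov's inequality shows that $d>m/2$ has probability $o(1)$. Some fixed $f$ does at least as well as the average.
\end{proof}

\section{Conclusion}
We studied the coset guessing game with an arbitrary splitting channel. For $1\le k\le n/2$, its value is $2^{-k}$ plus a term of order $2^{-n/2}$, up to a factor $O(\sqrt k)$ in that term. This determines the exponential decay at every subspace rate and the leading constant at every rate other than $1/2$. For each fixed $k$, it also gives the exact order of the second term. Entangled strategies are strictly better than unentangled ones for all parameters.

At rate $1/2$, we have shown only that $2^mp_{2m,m}$ lies between $4-o(1)$ and $O(\sqrt m)$. We do not know whether this quantity is bounded, or whether the strategy of Theorem~\ref{thm:four} is asymptotically optimal. That strategy uses an unstructured sign pattern and a large entangled state. It would be interesting to match it with efficient circuits.

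\section*{Appendices}
\setcounter{subsection}{0}
\subsection{Some Standard Entropy Inequalities}
The first three facts are standard; see, e.g., \cite[Ch.~5]{Watrous}. Throughout, $\rho$, $\sigma$, $\rho_i$, and $\sigma_i$ are positive semidefinite.
\begin{enumerate}[label=\textbf{F\arabic*.},ref=F\arabic*,leftmargin=0.75cm,series=facts]
\item\label{f:ssa} Let $\mathsf S(Y|R)=\mathsf S(YR)-\mathsf S(R)$ be the conditional von Neumann entropy. Then $\mathsf S(YY'|R)\le\mathsf S(Y|R)+\mathsf S(Y'|R)$ \cite{LR}.
\item\label{f:sub} Relative entropy is homogeneous and jointly convex. Hence $D(\sum_i\rho_i\|\sum_i\sigma_i)\le\sum_iD(\rho_i\|\sigma_i)$.
\item\label{f:klein} Klein's inequality states that $D(\rho\|\sigma)\ge\Tr\rho-\Tr\sigma$.
\item\label{f:bs} For $T\ge0$, we have $D(\sigma^{1/2}T\sigma^{1/2}\|\sigma)\le\Tr[\sigma T\ln T]$ \cite{HP}. To see this, diagonalize $T=\sum_it_i\proj i$. Then apply \ref{f:sub} with $\sigma_i=\sigma^{1/2}\proj i\sigma^{1/2}$ and $\rho_i=t_i\sigma_i$.
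\item\label{f:test} For $\sigma>0$, $0\le T\le I$, and $s>0$,
\begin{align*}
s\Tr[\rho T]\le{}&D(\rho\|\sigma)+\Tr[\sigma-\rho]\\
&+(e^s-1)\Tr[\sigma T].
\end{align*}
To see this, apply \ref{f:klein} to $\rho$ and $\exp(\ln\sigma+sT)$. Then use the Golden--Thompson inequality $\Tr\exp(\ln\sigma+sT)\le\Tr[\sigma e^{sT}]$ and the bound $e^{sT}\le I+(e^s-1)T$.
\end{enumerate}

\subsection{XOR Games}
For an $N\times N$ matrix $M$ with entries $\pm1$, let $\bias(M)$ be the maximum of $N^{-2}\sum_{v,w}M_{v,w}\langle e_v,e'_w\rangle$ over real unit vectors $e_v,e'_w$.
\begin{enumerate}[resume*=facts]
\item\label{f:tsi} (Tsirelson \cite{Tsi}.) Let $\Omega$ consist of sufficiently many EPR pairs, the number depending only on $N$. There are Hermitian unitaries $R_v,R'_w$ with
\[
\frac1{N^2}\sum_{v,w}M_{v,w}\bra\Omega R_v\otimes R'_w\ket\Omega=\bias(M).
\]
\item\label{f:xor} (Ambainis et al.\ \cite[Theorem~1]{Amb}.) If the entries of $M$ are independent uniform signs, then $\bias(M)=(2\pm o(1))/\sqrt N$ with probability $1-o(1)$ as $N\to\infty$.
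\end{enumerate}

\end{document}
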